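\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
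\newcommand{\rA}{\mathrm A}
\newcommand{\rP}{\mathrm P}

\begin{document}

\title{\bf Optimal contracting with a sophisticated agent and Volterra duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the problem of a principal who contracts in continuous time with a sophisticated time-inconsistent agent, for bounded separable preferences, Markovian coefficients and arbitrary path-dependent contracts. This is a control problem with curve-valued controls and an infinite dimensional target constraint, for which only formal equations were available. We show that the closure of the set of attainable payoffs is convex, and that its support function is the unique viscosity solution of a parabolic equation on a whole Sobolev space, with finite dimensional controls and no constraint. This gives the principal's value, her reachability set, a Volterra formula for optimal payments, and finite dimensional approximations with a rate. We also disprove the conjecture that deterministic incentives are optimal under exponential utility of discounted income. For every strictly decreasing discount factor, the value in that model is the first-best value, and it is not attained.
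\end{abstract}

\section{Introduction}

Fix a horizon $T>0$ and a $d$-dimensional Brownian motion $W$. An agent chooses an effort $\alpha$, which drives the output
\[
X_t=x_0+\int_0^t b(r,X_r,\alpha_r)\dd r+W_t .
\]
A principal, who sees $X$ but not $\alpha$, pays him a flow $\pi$ and a lump sum $\xi$. The agent's preferences depend on the date $s$ at which he holds them, for instance through a non-exponential discount factor. From time $t$ on, his self of date $s$ expects
\begin{equation}\label{eq:agent}
Y_t^s=\E\bigg[U_\rA(s,X_T,\xi)+\int_t^T F_\rA(s,r,X_r,\alpha_r,\pi_r)\dd r\,\bigg|\,\cF_t\bigg].
\end{equation}
The agent is \emph{sophisticated}, meaning that $\alpha$ is an equilibrium of the game between his selves. Our object is the value
\begin{equation}\label{eq:principal}
V^\rP\coloneqq\sup\bigg\{\E\bigg[U_\rP(X_T,\xi)+\int_0^TF_\rP(r,X_r,\alpha_r,\pi_r)\dd r\bigg]:\ \alpha\text{ is an equilibrium for }(\pi,\xi),\ Y_0^0\ge R\bigg\}.
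\end{equation}

When the preferences do not depend on $s$, this is the moral hazard problem of Holmstr\"om and Milgrom \cite{HM}. Sannikov \cite{San08} and Cvitani\'c, Possama\"i, and Touzi \cite{CPT} reduced it to standard stochastic control, by using the agent's continuation utility as a state variable. For a sophisticated agent, Hern\'andez and Possama\"i \cite{HP23,HP24} proved that $\alpha_t$ is the best response to the diagonal $Z_t^t$ of the volatilities $Z^s$ of the $Y^s$. The principal must then steer the entire curve $s\longmapsto Y_t^s$, and bring it at time $T$ to one of the curves $U_\rA(\cdot,X_T,\xi)$. They studied three specifications of the utilities and left the general case open.

\medskip
Possama\"i and Talbi \cite{PT} placed this problem in the Sobolev space $H=W^{1,2}([0,T])$, as a main motivation for their theory of Volterra control. They derived a state-constrained system of equations for it, and stressed that the derivation is formal: the description of the reachability set, the dynamic programming principle and the comparison principle are all left open. They also discussed a conjecture, which they attribute to \cite{HP24}, that optimal incentives are deterministic under exponential utility of discounted income. Their argument against it needs the reachability set to have an interior point.

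\medskip
We keep the space $H$, but we replace promised utilities by weights. Let $u(t,x,\lambda)$ be the largest attainable weighted sum of the payoffs of the principal and of all the selves, with weights $\lambda\in\R\times H$. If $v_t\in H$ represents evaluation at $t$, a multiplier $\eta_t\in\R^d$ on the incentive constraint of self $t$ moves the weights according to
\begin{equation}\label{eq:weights}
\dd\Lambda_t=v_t\,(\eta_t\cdot\dd W_t).
\end{equation}
This is a lifted Volterra process, since $\la\Lambda_t-\Lambda_0,f(t-\cdot)\ra=\int_0^tf(t-s)\eta_s\cdot\dd W_s$ for a discount factor $f$. Our main result, Theorem \ref{thm:main}, is that $u$ is the unique viscosity solution, in the sense of Definition \ref{def:visc}, of
\begin{equation}\label{eq:intro}
\partial_tu+\frac12\Delta_xu+\sup_{z,\pi}\bigg\{\beta(t,x,z,\pi)\cdot\partial_xu+\la\lambda,F(t,x,z,\pi)\ra-\frac{|z-\partial_x\partial_{v_t}u|^2}{2\,\partial^2_{v_t}u}\bigg\}=0,
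\quad u|_{t=T}=\max_\xi\la\lambda,G(x,\xi)\ra .
\end{equation}
Here $\partial_{v_t}$ is the derivative in $\lambda$ along $v_t$, $\beta$ and $F$ are the drift and the running rewards under the incentive $z\in\R^d$, and $G$ collects the terminal rewards. The equation holds on the whole space, and we assume no smoothness of $u$.

\medskip
There is no duality gap, although \eqref{eq:principal} is not a concave problem. We therefore recover $V^\rP$ and the reachability set from $u$. The latter turns out to have empty interior, so that the interior equation of the formal system in \cite{PT} is void. We also find the form of optimal payments, and show that the attainable payoffs depend on the preferences in a Lipschitz way. Two facts drive the proof: the multiplier $\eta$ can be bounded in advance, and on an interval of length $h$ the problem is concave up to an error of order $h^{5/4}$.

\medskip
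Our second result, Theorem \ref{thm:cara}, disproves the conjecture and computes the value in the exponential model, where payments are unbounded. A rare and heavy fine motivates the later selves at almost no cost to the self who signs the contract. Any positive discount rate then removes the whole cost of moral hazard.

\medskip
Section \ref{sec:model} sets up the problem and Section \ref{sec:dpe} establishes \eqref{eq:intro}. Section \ref{sec:principal} draws the consequences for the principal, and Section \ref{sec:cara} treats exponential utility. Section \ref{sec:lit} discusses related work and the scope of our assumptions. The comparison principle is proved in Appendix \ref{app}.

\section{The contracting problem}\label{sec:model}

\subsection{State space and data}

Let $H\coloneqq W^{1,2}([0,T])$, and let $v_t\in H$ satisfy $\la v_t,y\ra=y(t)$ for all $y\in H$. By the Cauchy--Schwarz inequality,
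\begin{equation}\label{eq:v}
\|v_t-v_r\|\le|t-r|^{1/2}.
\end{equation}
Payoffs live in $\HH\coloneqq\R\times H$, whose first coordinate belongs to the principal. We identify $H$ with $\{0\}\times H$ and set $\mathbf e\coloneqq(1,0)$. For $Z\in\HH^d$, $\lambda\in\HH$ and $a\in\R^d$, we write $\la Z,\lambda\ra\coloneqq(\la Z_i,\lambda\ra)_{i\le d}\in\R^d$ and $Z\cdot a\coloneqq\sum_ia_iZ_i\in\HH$. Efforts, flow payments and lump sums take values in compact metric spaces $A$, $\Pi$ and $\Xi$. The following is in force everywhere except in Section \ref{sec:cara}.

\begin{assumption}\label{ass}
$(i)$ For all $(t,x,z,\pi)\in[0,T]\times\R^d\times\R^d\times\Pi$, the map $a\longmapsto b(t,x,a)\cdot z+F_\rA(t,t,x,a,\pi)$ has a unique maximiser $a^\star=a^\star(t,x,z,\pi)$, which is Borel in its arguments.

\medskip
$(ii)$ The maps
\begin{gather*}
\beta(t,x,z,\pi)\coloneqq b(t,x,a^\star),\qquad F(t,x,z,\pi)\coloneqq\big(F_\rP(t,x,a^\star,\pi),F_\rA(\cdot,t,x,a^\star,\pi)\big),\\
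G(x,\xi)\coloneqq\big(U_\rP(x,\xi),U_\rA(\cdot,x,\xi)\big),
\end{gather*}
are continuous with values in $\R^d$, $\HH$ and $\HH$. They are bounded by some $M>0$, and $M$-Lipschitz for the distance $|t-t'|^{1/2}+|x-x'|+|z-z'|$ when $\pi$ and $\xi$ are fixed.
\end{assumption}

\begin{remark}\label{rem:data}
A typical example is $b=a\in[0,\bar a]$, $F_\rA=f(t-s)(U(\pi)-c(a))$ and $U_\rA=f(T-s)U(\xi)$, with $f\in C^2([-T,T])$, $f(0)=1$, $U$ continuous, and $c$ smooth and strongly convex. Any Lipschitz-continuous $U_\rP$, such as $x-\xi$, is also covered. Indeed, by mollification it is the sum of a bounded Lipschitz function and of a function $U_0(x)$ with bounded derivatives of orders one to three. It\^o's formula replaces $U_0(X_T)$ by its initial value plus the running reward $\beta\cdot\partial_xU_0+\frac12\Delta U_0$.
\end{remark}

Until the end of Section \ref{sec:dpe}, and in the appendix, we only use Assumption \ref{ass}$(ii)$, \eqref{eq:v}, and the fact that $\HH$ is a separable Hilbert space. In Sections \ref{sec:model}--\ref{sec:principal}, $C$ denotes constants depending only on $M$, $T$, $d$ and $\sup_t\|v_t\|$.

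\subsection{Attainable payoffs}

As in \cite{PT}, we take the characterisation of equilibria proved in \cite{HP23,HP24} as their definition. If there are several equilibria, the principal chooses among them.

\begin{definition}\label{def:plan}
A \emph{plan} started at $(t,x)$ consists of a filtered probability space satisfying the usual conditions, a Brownian motion $W$ in its filtration, an adapted process $X$, progressively measurable processes $(z,\pi)$ with values in $\R^d\times\Pi$, and an $\cF_T$-measurable $\Xi$-valued $\xi$, such that the following holds. Write $\beta_r\coloneqq\beta(r,X_r,z_r,\pi_r)$ and $F_r\coloneqq F(r,X_r,z_r,\pi_r)$.

\medskip
$(i)$ $X_r=x+\int_t^r\beta_\tau\dd\tau+W_r-W_t$ for $r\in[t,T]$.

\medskip
$(ii)$ Set $Y_r\coloneqq\E[G(X_T,\xi)+\int_r^TF_\tau\dd\tau|\cF_r]$, and decompose $\dd Y_r=-F_r\dd r+Z_r\cdot\dd W_r+\dd N_r$, where the martingale $N$ is orthogonal to $W$. Then $z_r=\la Z_r,v_r\ra$, $\dd r\otimes\dd\PP$--a.e.

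\medskip
The \emph{payoff} of the plan is $\E[Y_t]\in\HH$.
\end{definition}

The effort in a plan is $\alpha_r=a^\star(r,X_r,z_r,\pi_r)$, and $(ii)$ says that $z_r=Z_r^r$. The filtration is generated by $X$ in \cite{HP24} and by $W$ in \cite{PT}. Larger filtrations allow public lotteries. We shall see that these choices all give the same value. Let $\cK(t,x)$ be the closure of the set of payoffs of plans started at $(t,x)$, and define
\[
u(t,x,\lambda)\coloneqq\sup_{y\in\cK(t,x)}\la\lambda,y\ra,\qquad g(x,\lambda)\coloneqq\max_{\xi\in\Xi}\la\lambda,G(x,\xi)\ra .
\]
Every plan satisfies $\|Y\|\le M(1+T)$ and $\E\int_t^T\|Z_r\|^2\dd r\le C$. If $\eta$ is progressively measurable and square-integrable, and $\Lambda$ solves \eqref{eq:weights} with $\Lambda_r=\lambda$, then the product rule and $(ii)$ give, for $t\le r\le r'\le T$,
\begin{equation}\label{eq:product}
\la\lambda,Y_r\ra=\E\bigg[\la\Lambda_{r'},Y_{r'}\ra+\int_r^{r'}\big(\la\Lambda_\tau,F_\tau\ra-\eta_\tau\cdot z_\tau\big)\dd\tau\,\bigg|\,\cF_r\bigg].
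\end{equation}

\subsection{Finite plans}

For a given function $\xi$ of the path of $X$, finding an equilibrium means solving a system of quadratic backward equations. We only need to do so for Markovian data. Let $(P_h)_{h\ge0}$ be the heat semi-group and $p_h$ its kernel, so that $\|\partial_xP_h\psi\|_\infty\le Ch^{-1/2}\|\psi\|_\infty$. We write $\PP^0$ for the measure under which the canonical process $X$ is a Brownian motion, started at the point $(t,x)$ under consideration.

\begin{lemma}\label{lem:markov}
Let $t'\in(0,T]$, $\pi\in\Pi$, and let $\psi:\R^d\longrightarrow\HH$ be bounded and Borel. There is a bounded continuous $w:[0,t')\times\R^d\longrightarrow\HH$, with continuous gradient $q$, with the following property. Set $z(r,x)\coloneqq\la q(r,x),v_r\ra$, $\beta^z(r,x)\coloneqq\beta(r,x,z(r,x),\pi)$, and define $F^z$ similarly. For every starting point $(t,x)$ with $t<t'$,
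\begin{equation}\label{eq:markov}
w(r,X_r)=\psi(X_{t'})+\int_r^{t'}(q\cdot\beta^z+F^z)(\tau,X_\tau)\dd\tau-\int_r^{t'}q(\tau,X_\tau)\cdot\dd X_\tau,\quad r\in[t,t'),\ \PP^0\text{\rm--a.s.}
\end{equation}
\end{lemma}

\begin{proof}
For an arbitrary continuous $z:[0,t')\times\R^d\longrightarrow\R^d$, consider the linear equation
\begin{equation}\label{eq:q}
q(t,\cdot)=\partial_xP_{t'-t}\psi+\int_t^{t'}\partial_xP_{r-t}\big[(q\cdot\beta^z+F^z)(r,\cdot)\big]\dd r .
\end{equation}
We use the norm $\sup_{t,x}\ee^{-\mu(t'-t)}\sqrt{t'-t}\,\|q(t,x)\|$. Since $\sqrt\tau\int_0^\tau\ee^{-\mu r}r^{-1/2}(\tau-r)^{-1/2}\dd r\le C\mu^{-1/4}$ for $\tau\le T$, the right-hand side of \eqref{eq:q} is a contraction for large $\mu$. Hence \eqref{eq:q} has a unique solution, whose norm is bounded independently of $z$.

The kernel $(r,y)\longmapsto\mathbf 1_{\{t<r<t'\}}(t'-r)^{-1/2}\nabla p_{r-t}(x-y)$ has an $L^1$ norm independent of $(t,x)$. By Scheff\'e's lemma, it depends continuously on $(t,x)$ in $L^1$. The solutions $q$ are therefore equicontinuous on compact sets. If $z_n\to z$ locally uniformly, Fatou's lemma shows that the pointwise upper limit $\delta$ of $\|q_n-q\|$ satisfies $\delta(t,\cdot)\le M\int_t^{t'}|\nabla p_{r-t}|*\delta(r,\cdot)\dd r$, so $\delta=0$ by the contraction estimate.

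Thus $z\longmapsto\la q,v\ra$ is continuous for locally uniform convergence and has relatively compact range. The Schauder--Tychonoff theorem gives a fixed point. For this fixed point, define $w$ by the right-hand side of \eqref{eq:q} with $\partial_x$ removed. Then \eqref{eq:markov} follows from the stochastic Fubini theorem and the identity $\phi(X_\tau)=P_{\tau-r}\phi(X_r)+\int_r^\tau\partial_xP_{\tau-\theta}\phi(X_\theta)\cdot\dd X_\theta$, valid for bounded Borel $\phi$.
\end{proof}

Call \emph{patchwork} of a family of functions any sum $\sum_{i\le m}\mathbf 1_{B_i}y_i$, where the $y_i$ belong to the family and $(B_i)_{i\le m}$ is a finite Borel partition of $\R^d$. Let $\cY_T\coloneqq\{G(\cdot,\xi):\xi\in\Xi\}$. Let $(\cY_t)_{t<T}$ be the smallest families of functions such that, whenever $\psi$ is a patchwork of $\cY_{t'}$ and $w$ is as in Lemma \ref{lem:markov} for some $\pi$, we have $w(t,\cdot)\in\cY_t$ for all $t<t'$. Set
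\[
\cK_\circ(t,x)\coloneqq\mathrm{cl}\{y(x):y\in\cY_t\},\qquad u_\circ(t,x,\lambda)\coloneqq\sup_{y\in\cY_t}\la\lambda,y(x)\ra .
\]
Each $\cY_t$ consists of continuous functions, so it has a countable subfamily which is dense for locally uniform convergence. The values of this subfamily at $x$ are dense in $\cK_\circ(t,x)$, for every $x$.

\medskip
An element $y\in\cY_t$ is built in finitely many steps. Concatenating \eqref{eq:markov} along these steps and applying Girsanov's theorem, we get a plan started at $(t,x)$ with
\begin{equation}\label{eq:stay}
Y_t=y(x),\qquad Y_r\in\cK_\circ(r,X_r),\quad r\in[t,T].
\end{equation}
We call such plans \emph{finite}. In a finite plan, the principal inspects the output at finitely many dates, and her payments depend only on which of finitely many cells it is found in. Between two inspections the drift is a bounded Borel function of $(r,X_r)$. Such equations have unique strong solutions by Veretennikov \cite{Ver}, so $X$ and $W$ generate the same filtration. Finite plans thus fit the formulations of both \cite{HP24} and \cite{PT}.

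\medskip
Given $t<t'$, call \emph{elementary} a random variable $\zeta=y_I(X_{t'})$, where $y_1,\dots,y_m\in\cY_{t'}$ and the index $I$ is determined by finitely many events $\{X_r\in B\}$, with $r\in(t,t']$ and $B$ Borel.

\begin{lemma}\label{lem:elem}
$(i)$ For each elementary $\zeta$ and $\pi\in\Pi$, some finite plan started at $(t,x)$ pays $\pi$ on $[t,t')$ and has $Y_{t'}=\zeta$.

\medskip
$(ii)$ Under any probability equivalent to $\PP^0$, elementary variables are $L^2$-dense in the set of $\cF^X_{t'}$-measurable $\zeta$ with $\zeta\in\cK_\circ(t',X_{t'})$, a.s.
\end{lemma}

\begin{proof}
$(i)$ Let $t=t_0<\dots<t_n=t'$ contain the dates involved. Given the outcomes of the events dated up to $t_{n-1}$, $\zeta$ is a patchwork of $\cY_{t_n}$ evaluated at $X_{t_n}$. Apply Lemma \ref{lem:markov} for each of these finitely many outcomes. The resulting value $Y_{t_{n-1}}$ is again elementary, and we continue backwards.

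$(ii)$ Let $(y_n)$ be a countable dense subfamily of $\cY_{t'}$, and let $I$ be the first $n$ with $\|y_n(X_{t'})-\zeta\|<\eps$. Outside an event of small probability, $I$ coincides with an index determined by finitely many events $\{X_r\in B\}$. All the variables are bounded, which concludes the proof.
\end{proof}

We shall change measure repeatedly. Let $\PP$ and $\PP'$ be laws of $X$ on $[t,t+h]$, obtained from $\PP^0$ by adding drifts bounded by $M$. Then $\|\dd\PP'/\dd\PP-1\|_{L^4(\PP)}\le C\sqrt h$, and so every real or $\HH$-valued $\zeta$ satisfies
\begin{equation}\label{eq:girsanov}
\big\|\E^{\PP'}[\zeta]-\E^{\PP}[\zeta]\big\|\le C\sqrt h\,\|\zeta\|_{L^{4/3}(\PP)} .
\end{equation}

\section{Dynamic programming equation}\label{sec:dpe}

\subsection{The dual value function}

We first study $u_\circ$, which will later be identified with $u$. It is convex, positively homogeneous and $M(1+T)$-Lipschitz in $\lambda$. Its regularity in $(t,x)$ comes from the noise, and needs no stability of individual equilibria.

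\begin{proposition}[Regularity]\label{prop:reg}
There is $C_0$, depending only on $(M,T,d)$, such that $u_\circ(t,\cdot,\lambda)$ is $C_0\|\lambda\|$-Lipschitz. Moreover,
\begin{equation}\label{eq:onestep}
\big|u_\circ(t,\cdot,\lambda)-P_hu_\circ(t+h,\cdot,\lambda)\big|\le C\|\lambda\|h,\qquad \big|u_\circ(t,\cdot,\lambda)-u_\circ(t+h,\cdot,\lambda)\big|\le C\|\lambda\|\sqrt h .
\end{equation}
\end{proposition}

\begin{proof}
Take $\|\lambda\|=1$ and write $w\coloneqq u_\circ(\cdot,\cdot,\lambda)$. By \eqref{eq:stay}, every finite plan started at $(t,x)$ satisfies $\la\lambda,Y_t\ra\le\E[w(t+h,X_{t+h})]+Mh$. Conversely, there are patchworks $\psi_n$ of $\cY_{t+h}$ with $\la\lambda,\psi_n\ra\uparrow w(t+h,\cdot)$, and the corresponding plans give $w(t,x)\ge\E[\la\lambda,\psi_n(X_{t+h})\ra]-Mh$. In both inequalities, subtract the constant $w(t+h,x)$ and use \eqref{eq:girsanov} to pass to $\PP^0$. Letting $n\to\infty$, we find
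\begin{equation}\label{eq:rough}
\big|w(t,x)-P_hw(t+h,\cdot)(x)\big|\le Mh+C\sqrt h\,\big\|w(t+h,X_{t+h})-w(t+h,x)\big\|_{L^2(\PP^0)} .
\end{equation}

Now fix $t<T$, and let $h\coloneqq(T-t)/n$, $t_k\coloneqq t+kh$, and
\[
L_k\coloneqq\sup_{x,x'}\frac{|w(t_k,x)-w(t_k,x')|}{|x-x'|+\sqrt h}<\infty,\qquad e_k\coloneqq w(t_k,\cdot)-P_hw(t_{k+1},\cdot).
\]
By \eqref{eq:rough}, $\|e_k\|_\infty\le Ch(1+L_{k+1})$. We have $w(t_k,\cdot)=P_{T-t_k}g(\cdot,\lambda)+\sum_{j=k}^{n-1}P_{t_j-t_k}e_j$. The term $j=k$ contributes at most $2\|e_k\|_\infty/\sqrt h$ to $L_k$, and the later terms are smoothed by the heat kernel. Hence
\[
L_k\le M+C\sum_{j=k+1}^n\frac{h(1+L_j)}{\sqrt{t_j-t_k}} .
\]
The quantity $L\coloneqq\max_k\ee^{-\mu(T-t_k)}(1+L_k)$ thus satisfies $L\le1+M+C\mu^{-1/2}L$. For large $\mu$, this bounds $L_0$ independently of $n$. Letting $n\to\infty$ gives the Lipschitz bound, and \eqref{eq:onestep} then follows from \eqref{eq:rough}.
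\end{proof}

\begin{proposition}[Convexity]\label{prop:convex}
For $t<T$, the set $\cK_\circ(t,x)$ is convex.
\end{proposition}

\begin{proof}
Let $S_h$ be the closure of the set of all $P_h\psi(x)$, with $\psi$ a patchwork of $\cY_{t+h}$. The indicators of $B_n\coloneqq\{x':\sin(nx_1')>0\}$ converge weakly-$\star$ to $1/2$. Approximating by simple functions, we deduce that $P_h(\mathbf 1_{B_n}\psi+\mathbf 1_{B_n^c}\psi')(x)$ converges in norm to $\frac12P_h(\psi+\psi')(x)$. So $S_h$ is convex.

The support function of $S_h$ is $\lambda\longmapsto P_hu_\circ(t+h,\cdot,\lambda)(x)$. By \eqref{eq:onestep}, every point in the convex hull of $\cK_\circ(t,x)$ lies within $Ch$ of $S_h$. By Lemma \ref{lem:markov} and \eqref{eq:girsanov}, every point of $S_h$ lies within $C\sqrt h$ of $\cK_\circ(t,x)$. It remains to let $h\to0$.
\end{proof}

\subsection{Duality on a short interval}

Identity \eqref{eq:product} bounds the payoff of a plan by means of any multiplier. The next result goes in the opposite direction, and is the core of the paper. Set
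\[
\kappa_0\coloneqq M(1+C_0).
\]

\begin{proposition}\label{prop:local}
Let $t<t'=t+h<T$ and $(x,\lambda,\bar z,\pi)\in\R^d\times\HH\times\R^d\times\Pi$. Put $\bar\beta\coloneqq\beta(t,x,\bar z,\pi)$, $\bar F\coloneqq F(t,x,\bar z,\pi)$, and
\[
\mathcal I\coloneqq\inf_\eta\E\bigg[u_\circ\Big(t',\,x+h\bar\beta+W_{t'}-W_t,\,\lambda+\int_t^{t'}v_r(\eta_r\cdot\dd W_r)\Big)-\int_t^{t'}\eta_r\cdot\bar z\,\dd r\bigg],
\]
where $\eta$ ranges over the processes which are progressively measurable for $W_\cdot-W_t$ and satisfy $|\eta|\le\kappa_0\|\lambda\|$. Then
\[
u_\circ(t,x,\lambda)\ge\mathcal I+h\la\lambda,\bar F\ra-C(1+|\bar z|)\|\lambda\|h^{5/4}.
\]
\end{proposition}

\begin{proof}
By homogeneity we take $\|\lambda\|=1$. We may assume that $\mathcal I+h\la\lambda,\bar F\ra\ge u_\circ(t,x,\lambda)$, since otherwise there is nothing to prove. We work on the canonical space, with the measure $\bar\PP$ under which $W_r\coloneqq X_r-x-(r-t)\bar\beta$ is a Brownian motion. The expectation $\bar\E$ and the norms $\|\cdot\|_p$ refer to $\bar\PP$, and all integrals are over $[t,t']$.

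\medskip
\emph{Step 1: choice of the continuation payoffs.} Let $\mathcal S$ be the set of $\cF_{t'}^X$-measurable $\zeta$ with $\zeta\in\cK_\circ(t',X_{t'})$, a.s. It is bounded and closed in $L^2$, and convex by Proposition \ref{prop:convex}. For $\zeta\in\mathcal S$, write $\zeta=\bar\E[\zeta]+\int\tilde Z_r\cdot\dd W_r$ and $\tilde z_r\coloneqq\la\tilde Z_r,v_r\ra$. Consider
\[
J(\zeta,\eta)\coloneqq\bar\E\bigg[\Big\la\lambda+\int v_r(\eta_r\cdot\dd W_r),\zeta\Big\ra-\int\eta_r\cdot\bar z\,\dd r\bigg]=\bar\E\bigg[\la\lambda,\zeta\ra+\int\eta_r\cdot(\tilde z_r-\bar z)\dd r\bigg].
\]
This function is affine and continuous in each variable, and both variables range over weakly compact convex sets. By the minimax theorem \cite{Sion}, the infimum in $\eta$ and the supremum in $\zeta$ commute. Maximising the first expression pointwise, along a countable dense subfamily of $\cY_{t'}$, shows that $\inf_\eta\sup_\zeta J=\mathcal I$. Minimising the second one, we obtain
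\[
\mathcal I=\sup_{\zeta\in\mathcal S}\big\{\bar\E[\la\lambda,\zeta\ra]-\kappa_0\Delta(\zeta)\big\},\qquad \Delta(\zeta)\coloneqq\bar\E\int|\tilde z_r-\bar z|\dd r .
\]
The expression in braces is continuous in $L^2$. By Lemma \ref{lem:elem}$(ii)$, we can fix an elementary $\zeta$ such that
\begin{equation}\label{eq:near}
\bar\E[\la\lambda,\zeta\ra]-\kappa_0\Delta(\zeta)\ge\mathcal I-h^2 .
\end{equation}
Let $D\coloneqq u_\circ(t',X_{t'},\lambda)-\la\lambda,\zeta\ra$, so that $0\le D\le C$. Proposition \ref{prop:reg} and our initial assumption give $\bar\E[u_\circ(t',X_{t'},\lambda)]\le u_\circ(t,x,\lambda)+Ch\le\mathcal I+Ch$. Together with \eqref{eq:near}, this yields
\begin{equation}\label{eq:small}
\bar\E[D]+\Delta(\zeta)\le Ch,\qquad\text{and hence}\qquad\|D\|_{4/3}\le Ch^{3/4}.
\end{equation}

\emph{Step 2: the true incentives are close to $\tilde z$.} Take the finite plan of Lemma \ref{lem:elem}$(i)$, with its law $\PP$ and its processes $(Y,Z,z)$. We have
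\[
\dd Y_r=-\big(F_r+Z_r\cdot(\beta_r-\bar\beta)\big)\dd r+Z_r\cdot\dd W_r .
\]
As $Y$ is bounded, It\^o's formula for $\|Y\|^2$ gives $\bar\E\int\|Z_r\|^2\dd r\le C$. The variable $\Gamma\coloneqq\int(F_r+Z_r\cdot(\beta_r-\bar\beta))\dd r$ therefore satisfies $\|\Gamma\|_2\le C\sqrt h$. Since $Y_{t'}=\zeta$,
\begin{equation}\label{eq:diff}
\int(Z_r-\tilde Z_r)\cdot\dd W_r=\Gamma-\bar\E[\Gamma],\qquad\text{so that}\qquad\bar\E\int\|Z_r-\tilde Z_r\|\dd r\le Ch .
\end{equation}
We improve this bound in the direction $v_t$. Let $S\coloneqq\int|\la Z_r,v_t\ra|\dd r$. Then $\|S\|_2\le C\sqrt h$, and by \eqref{eq:v}, \eqref{eq:small} and \eqref{eq:diff},
\[
\|S\|_1\le\sqrt h\,\bar\E\int\|Z_r\|\dd r+\bar\E\int|z_r-\tilde z_r|\dd r+\Delta(\zeta)+h|\bar z|\le C(1+|\bar z|)h .
\]
By interpolation, $\|S\|_{4/3}\le\|S\|_1^{1/2}\|S\|_2^{1/2}\le C(1+|\bar z|)h^{3/4}$. Moreover $|\la\Gamma,v_t\ra|\le C(h+S)$. Take the scalar product of the identity in \eqref{eq:diff} with $v_t$, and apply the Burkholder--Davis--Gundy and Doob inequalities in $L^{4/3}$. We get
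\begin{equation}\label{eq:key}
\begin{split}
\bar\E\int|z_r-\tilde z_r|\dd r&\le\sqrt h\,\bar\E\bigg[\Big(\int|\la Z_r-\tilde Z_r,v_t\ra|^2\dd r\Big)^{1/2}\bigg]+\sqrt h\,\bar\E\int\|Z_r-\tilde Z_r\|\dd r\\
&\le C\sqrt h\,\|\la\Gamma,v_t\ra\|_{4/3}+Ch^{3/2}\le C(1+|\bar z|)h^{5/4}.
\end{split}
\end{equation}

\emph{Step 3: the penalty pays for freezing the coefficients.} Let $\Theta\coloneqq\int(C_0|\beta_r-\bar\beta|+\|F_r-\bar F\|)\dd r$. Then $0\le\Theta\le Ch$, and by Assumption \ref{ass} and \eqref{eq:key},
\[
\bar\E[\Theta]\le\kappa_0\bar\E\int\big(|z_r-\bar z|+\sqrt h+|X_r-x|\big)\dd r\le\kappa_0\Delta(\zeta)+C(1+|\bar z|)h^{5/4}.
\]
The law of $X_{t'}-\int(\beta_r-\bar\beta)\dd r$ under $\PP$ is the law of $X_{t'}$ under $\bar\PP$. Since $u_\circ(t',\cdot,\lambda)$ is $C_0$-Lipschitz,
\begin{align*}
u_\circ(t,x,\lambda)\ge\la\lambda,Y_t\ra&=\E^\PP\bigg[u_\circ(t',X_{t'},\lambda)-D+\int\la\lambda,F_r\ra\dd r\bigg]\\
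&\ge\bar\E[u_\circ(t',X_{t'},\lambda)]+h\la\lambda,\bar F\ra-\E^\PP[D+\Theta].
\end{align*}
By \eqref{eq:girsanov} and \eqref{eq:small}, $\E^\PP[D+\Theta]\le\bar\E[D+\Theta]+Ch^{5/4}$. Consequently
\[
u_\circ(t,x,\lambda)\ge\bar\E[\la\lambda,\zeta\ra]-\kappa_0\Delta(\zeta)+h\la\lambda,\bar F\ra-C(1+|\bar z|)h^{5/4},
\]
and we conclude with \eqref{eq:near}.
\end{proof}

\subsection{Viscosity solutions}

Write $p=(t,x,\lambda)$ for points of $\mathcal O\coloneqq[0,T]\times\R^d\times\HH$, and $(e_i)$ for the canonical basis of $\R^d$. For $\eta\in\R^d$, let $\sigma_i(t,\eta)\coloneqq(0,e_i,\eta_iv_t)$. For $\varphi$ of class $C^2$ on $\R\times\R^d\times\HH$ and $\kappa>0$, define
\begin{gather*}
\cL^{z,\pi,\eta}\varphi(p)\coloneqq\partial_t\varphi+\beta(t,x,z,\pi)\cdot\partial_x\varphi+\frac12\sum_{i=1}^dD^2\varphi\big[\sigma_i(t,\eta),\sigma_i(t,\eta)\big],\\
\cH_\kappa\varphi(p)\coloneqq\sup_{(z,\pi)\in\R^d\times\Pi}\ \inf_{|\eta|\le\kappa(1+\|\lambda\|)}\Big\{\cL^{z,\pi,\eta}\varphi(p)+\la\lambda,F(t,x,z,\pi)\ra-\eta\cdot z\Big\}.
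\end{gather*}
The infimum tends to $-\infty$ as $|z|\to\infty$, uniformly for bounded $(p,D\varphi,D^2\varphi)$. So $\cH_\kappa\varphi(p)$ is a finite and continuous function of $(p,D\varphi(p),D^2\varphi(p))$. Our equation is
\begin{equation}\label{eq:dpe}
-\cH_\kappa w=0\ \text{ on }[0,T)\times\R^d\times\HH,\qquad w(T,\cdot)=g .
\end{equation}

\begin{remark}
For $\kappa\ge\kappa_0$, equations \eqref{eq:dpe} and \eqref{eq:intro} agree on smooth functions $w$ which are convex in $\lambda$ and satisfy $|\partial_xw|\le C_0\|\lambda\|$. Indeed, let $m\coloneqq\partial_x\partial_{v_t}w$, $c\coloneqq\partial^2_{v_t}w\ge0$ and $L\coloneqq\kappa(1+\|\lambda\|)$. The infimum of $\eta\cdot(m-z)+c|\eta|^2/2$ over $|\eta|\le L$ equals $-|z-m|^2/(2c)$ for $|z-m|\le cL$, with $0/0=0$. Beyond that radius it decreases with slope $L$. The other terms are $L$-Lipschitz in $z$, so both suprema may be restricted to $|z-m|\le cL$.
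\end{remark}

\begin{definition}\label{def:visc}
Let $w:\mathcal O\longrightarrow\R$ be such that $w/(1+\|\lambda\|)$ is bounded.

\medskip
$(i)$ We call $w$ a viscosity sub-solution of \eqref{eq:dpe} if it is upper semi-continuous, if $(w-g)^+$ vanishes at $t=T$ and tends to $0$ as $t\uparrow T$ uniformly on bounded sets, and if $\cH_\kappa\varphi(p)\ge0$ whenever $\varphi\in C^2$ and $w-\varphi$ has a local maximum, relative to $\mathcal O$, at a point $p$ with $t<T$.

\medskip
$(ii)$ Super-solutions are defined symmetrically, with lower semi-continuity, $(w-g)^-$, local minima and $\cH_\kappa\varphi(p)\le0$. A solution has both properties.
\end{definition}

\begin{theorem}\label{thm:main}
$(i)$ We have $u=u_\circ$. For $t<T$, the set $\cK(t,x)$ is convex and compact, and the payoffs of finite plans are dense in it.

\medskip
$(ii)$ For every $\kappa>\kappa_0$, $u$ is the unique viscosity solution of \eqref{eq:dpe}. It lies above every sub-solution and below every super-solution.
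\end{theorem}

\begin{proof}
We begin with an expansion. Let $w$ have the growth of Definition \ref{def:visc}, with $w\le\varphi$ near $p$. For each $\eps>0$ there is $C_\eps$ such that, for all $p'\in\mathcal O$,
\begin{equation}\label{eq:taylor}
w(p')\le\varphi(p)+D\varphi(p)[p'-p]+\tfrac12D^2\varphi(p)[p'-p,p'-p]+\eps|p'-p|^2+C_\eps|p'-p|^4 .
\end{equation}
Let $(X,\Lambda)$ start from $(x,\lambda)$ at time $t$. Suppose that $\Lambda$ solves \eqref{eq:weights} with $\eta$ bounded, and that $X$ has drift $\beta(r,X_r,z_r,\pi_r)$ or $\beta(t,x,z_r,\pi_r)$. The increment of $(r,X_r,\Lambda_r)$ over $[t,t+h]$ has second moment $O(h)$ and fourth moment $O(h^2)$. By It\^o's isometry, \eqref{eq:v} and \eqref{eq:taylor},
\begin{equation}\label{eq:expand}
\E[w(t+h,X_{t+h},\Lambda_{t+h})]\le\varphi(p)+\E\int_t^{t+h}\cL^{z_r,\pi_r,\eta_r}\varphi(p)\dd r+o(h),
\end{equation}
uniformly in $(z,\pi,\eta)$ for a given bound on $\eta$. The reverse inequality holds when $w\ge\varphi$ near $p$.

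\medskip
\emph{Step 1: $u_\circ$ is a super-solution for $\kappa\ge\kappa_0$.} Continuity and the terminal condition come from Proposition \ref{prop:reg}. Let $u_\circ-\varphi$ have a local minimum, equal to $0$, at $p$, and fix $(\bar z,\pi)$. Proposition \ref{prop:local} and the reverse of \eqref{eq:expand} give
\[
0\ge h\inf_{|\eta|\le\kappa_0\|\lambda\|}\big\{\cL^{\bar z,\pi,\eta}\varphi(p)+\la\lambda,F(t,x,\bar z,\pi)\ra-\eta\cdot\bar z\big\}+o(h).
\]
Enlarging the ball can only lower the infimum, so $\cH_\kappa\varphi(p)\le0$.

\medskip
\emph{Step 2: a sub-solution above $u$.} Let $\mathcal G(t,x)$ be the set of $y\in\HH$ such that $(x,y)$ belongs to the support of the law of $(X_t,Y_t)$, for some plan started at time $t$ or earlier. Let $\bar u$ be the upper semi-continuous envelope of $(t,x,\lambda)\longmapsto\sup_{y\in\mathcal G(t,x)}\la\lambda,y\ra$. For every plan and every date $r$, almost surely,
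\begin{equation}\label{eq:support}
\la\lambda,Y_r\ra\le\bar u(r,X_r,\lambda),\quad\text{for all }\lambda\in\HH .
\end{equation}
In particular $u_\circ\le u\le\bar u\le C\|\lambda\|$. Every plan satisfies $\la\lambda,Y_t\ra\le g(X_t,\lambda)+C\|\lambda\|\sqrt{T-t}$. This bound passes to supports and to the envelope, and gives the terminal condition for $\bar u$.

Fix any $\kappa>0$, and let $\bar u-\varphi$ have a local maximum, equal to $0$, at $p=(t,x,\lambda)$ with $t<T$. Suppose that $\cH_\kappa\varphi(p)<-\delta<0$. Choosing in a countable dense subset of the ball, we find a bounded Borel map $\hat\eta$ such that
\[
\cL^{z,\pi,\hat\eta(z,\pi)}\varphi(p)+\la\lambda,F(t,x,z,\pi)\ra-\hat\eta(z,\pi)\cdot z\le-\delta,\quad\text{for all }(z,\pi).
\]
The sets $\mathcal G$ are uniformly bounded, so there are $(t_n,x_n)\to(t,x)$ and $y_n\in\mathcal G(t_n,x_n)$ with $\la\lambda,y_n\ra\to\bar u(p)$. In a plan corresponding to $y_n$, the event $\{|X_{t_n}-x_n|+\|Y_{t_n}-y_n\|<1/n\}\in\cF_{t_n}$ has positive probability. Let $\E_n$ be the expectation conditional on it. Start $\Lambda$ from $\lambda$ at time $t_n$, with $\eta_r\coloneqq\hat\eta(z_r,\pi_r)$. For fixed $h<T-t$ and large $n$, \eqref{eq:product} and \eqref{eq:support} yield
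\[
\E_n[\la\lambda,Y_{t_n}\ra]\le\E_n\bigg[\bar u(t_n+h,X_{t_n+h},\Lambda_{t_n+h})+\int_{t_n}^{t_n+h}\big(\la\Lambda_r,F_r\ra-\eta_r\cdot z_r\big)\dd r\bigg].
\]
Insert \eqref{eq:taylor} and let $n\to\infty$. The starting points converge to $p$ uniformly on the conditioning events, so the computation leading to \eqref{eq:expand} gives $\bar u(p)\le\varphi(p)-\delta h+o(h)$. This is absurd for small $h$. Thus $\bar u$ is a sub-solution for every $\kappa>0$.

\medskip
\emph{Step 3: conclusion.} Proposition \ref{prop:comparison} compares a sub-solution with a super-solution when the former has the larger parameter. It gives $\bar u\le u_\circ$, so $u_\circ=u=\bar u$. Let $\kappa>\kappa_0$. As $u$ is a super-solution for $\kappa_0$, it lies above all sub-solutions for $\kappa$. As it is a sub-solution for $\kappa+1$, it lies below all super-solutions for $\kappa$. This proves $(ii)$.

The closed convex set $\cK_\circ(t,x)$ is contained in $\cK(t,x)$ and has the same support function, so the two sets are equal. Finally, $\E[\sup_r|X_r-x|^2+\int_t^T|z_r|^2\dd r]\le C$ for all plans. Let $K_n$ be the closed convex hull of $0$ and of the values of $F$ and $G$ for states and incentives of norm at most $n$. This set is compact. For each $\eps>0$, Chebyshev's inequality puts all payoffs within $\eps$ of $(1+T)K_n$ for large $n$. Hence $\cK(t,x)$ is compact.
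\end{proof}

\section{Solution of the principal's problem}\label{sec:principal}

\subsection{Value and reachability set}

In our notation, $V^\rP$ is the supremum of $\la\mathbf e,y\ra$ over the payoffs $y$ of plans started at $(0,x_0)$ with $\la v_0,y\ra\ge R$. For $\mathbf y\in H$, let $V(t,x,\mathbf y)$ be the supremum of the principal's payoff over the plans started at $(t,x)$ which give the curve $\mathbf y$ to the agent, with $\sup\emptyset=-\infty$. The reachability set is $\mathcal V(t,x)\coloneqq\{V(t,x,\cdot)>-\infty\}$.

\begin{corollary}\label{cor:value}
The following holds whether one uses all plans, finite plans only, or any class in between.

\medskip
$(i)$ If $R<u(0,x_0,v_0)$, that is, if the participation constraint can be met strictly, then
\begin{equation}\label{eq:value}
V^\rP=\min_{\ell\ge0}\big\{u(0,x_0,\mathbf e+\ell v_0)-\ell R\big\}.
\end{equation}

$(ii)$ For $t<T$, $\mathrm{cl}\,\mathcal V(t,x)=\{\mathbf y\in H:\la\lambda,\mathbf y\ra\le u(t,x,\lambda)\text{ for all }\lambda\in H\}$. This set is convex and compact, and has empty interior.

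\medskip
$(iii)$ For $t<T$, the upper semi-continuous envelope of $V(t,x,\cdot)$ is $\mathbf y\longmapsto\inf_{\lambda\in H}\{u(t,x,\mathbf e+\lambda)-\la\lambda,\mathbf y\ra\}$.
\end{corollary}

\begin{proof}
By convexity, the points of $\cK(0,x_0)$ with $\la v_0,y\ra>R$ are dense among those with $\la v_0,y\ra\ge R$. They are in turn limits of payoffs of finite plans which meet the constraint. So $V^\rP=\max_{y\in\cK(0,x_0)}\inf_{\ell\ge0}\{\la\mathbf e+\ell v_0,y\ra-\ell R\}$. The minimax theorem gives \eqref{eq:value}, and the minimum is attained by coercivity. The set in $(ii)$ is the projection of $\cK(t,x)$ on $H$, and compact subsets of $H$ have empty interior. The envelope in $(iii)$ equals $\max\{c:(c,\mathbf y)\in\cK(t,x)\}$, and we apply the minimax theorem again.
\end{proof}

\begin{remark}[Unbounded lump sums]\label{rem:unbounded}
In {\rm\cite[Section 4.3.1]{PT}}, $b$ and the agent's preferences do not depend on $x$, and $\Xi=\R$. Suppose that $U_\rP$ is Lipschitz-continuous, that the other data satisfy Assumption \ref{ass} for each $\Xi=[-n,n]$, and that plans must have $\xi\in L^1$ and $U_\rA(\cdot,\xi)\in L^2(H)$. The agent's part of Definition \ref{def:plan}$(ii)$ is then a backward equation in $H$ with a Lipschitz generator, which does not involve $X$. By the usual contraction estimate, it has a solution for $\xi\mathbf 1_{\{|\xi|\le n\}}$, and this solution converges in $L^2$ to the original one. The outputs and the payoffs converge too. As in the proof above, if the participation constraint can be met strictly, $V^\rP$ is the increasing limit of the values \eqref{eq:value} for $\Xi=[-n,n]$.
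\end{remark}

\subsection{Optimal payments}

The weights \eqref{eq:weights} also describe the contract itself: optimal payments maximise the weighted welfare of the principal and of the past selves. This needs no differentiability of $u$. Let $\hat F(t,x,z,\lambda)\coloneqq\max_{\pi\in\Pi}\la\lambda,F(t,x,z,\pi)\ra$.

\begin{theorem}\label{thm:payments}
Assume that $\beta$ does not depend on $\pi$ and that $R<u(0,x_0,v_0)$. Let $\ell$ be a minimiser in \eqref{eq:value}, and consider a plan which meets the participation constraint and is $\eps$-optimal, with $\eps\ge0$. There is a progressively measurable $\eta$, with $\E\int_0^T|\eta_r|^2\dd r\le C(1+\ell)^2$, such that $\Lambda_t\coloneqq\mathbf e+\ell v_0+\int_0^tv_s(\eta_s\cdot\dd W_s)$ satisfies
\[
\E\bigg[g(X_T,\Lambda_T)-\la\Lambda_T,G(X_T,\xi)\ra+\int_0^T\big(\hat F(r,X_r,z_r,\Lambda_r)-\la\Lambda_r,F_r\ra\big)\dd r\bigg]\le\eps .
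\]
In particular, in an optimal plan, $\xi$ maximises $\la\Lambda_T,G(X_T,\cdot)\ra$ a.s., and $\pi_r$ maximises $\la\Lambda_r,F(r,X_r,z_r,\cdot)\ra$ a.e.
\end{theorem}

\begin{proof}
Let $\lambda\coloneqq\mathbf e+\ell v_0$. By \eqref{eq:value}, $\la\lambda,\E[Y_0]\ra\ge u(0,x_0,\lambda)-\eps$. In view of \eqref{eq:product}, it is enough to find $\eta$, with the stated bound, such that
\[
\mathcal J(\eta)\coloneqq\E\bigg[g(X_T,\Lambda_T)+\int_0^T\big(\hat F(r,X_r,z_r,\Lambda_r)-\eta_r\cdot z_r\big)\dd r\bigg]\le u(0,x_0,\lambda).
\]
Let $\bar z$ be a bounded adapted step process on a dyadic grid, and let $t_k=kh$ be a finer dyadic grid. We construct $\eta$ forwards. If $t_{k+1}<T$, apply Proposition \ref{prop:local} at $(t_k,X_{t_k},\Lambda_{t_k},\bar z_{t_k})$, with a payment attaining $\hat F$. On $[t_k,t_{k+1})$ we set $\eta\coloneqq\kappa_0\|\Lambda_{t_k}\|\theta$. Here $\theta$ is the first process, in a fixed countable dense family of processes bounded by $1$ and adapted to $W_\cdot-W_{t_k}$, which attains $\mathcal I$ up to $h^2$. This choice is $\cF_{t_k}$-measurable. With $\bar\beta_k\coloneqq\beta(t_k,X_{t_k},\bar z_{t_k})$, we obtain
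\begin{align*}
u(t_k,X_{t_k},\Lambda_{t_k})&\ge\E\bigg[u\big(t_{k+1},X_{t_k}+h\bar\beta_k+W_{t_{k+1}}-W_{t_k},\Lambda_{t_{k+1}}\big)-\int_{t_k}^{t_{k+1}}\eta_r\cdot\bar z_r\dd r\,\bigg|\,\cF_{t_k}\bigg]\\
&\quad+h\hat F(t_k,X_{t_k},\bar z_{t_k},\Lambda_{t_k})-C(1+\|\bar z\|_\infty)\|\Lambda_{t_k}\|h^{5/4}-h^2 .
\end{align*}
On the last interval we take $\eta=0$. The Gronwall and Doob inequalities give $\E[\sup_r\|\Lambda_r\|^2+\int_0^T|\eta_r|^2\dd r]\le C\|\lambda\|^2$. Now sum over $k$, and use Assumption \ref{ass} and Proposition \ref{prop:reg} to replace the frozen quantities by the true ones. This gives
\[
\mathcal J(\eta)\le u(0,x_0,\lambda)+C\|\lambda\|\,\|z-\bar z\|_{L^2(\dd r\otimes\dd\PP)}+C(1+\|\bar z\|_\infty)\|\lambda\|h^{1/4}+Th .
\]
Let $h\to0$, and then $\bar z\to z$. The infimum of $\mathcal J$ over a ball of radius $C\|\lambda\|$ in $L^2$ is thus at most $u(0,x_0,\lambda)$. It is attained, because $\mathcal J$ is convex and continuous.
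\end{proof}

\begin{remark}
Take the example of Remark \ref{rem:data}, with $U$ differentiable and a principal who maximises $\E[X_T-\xi-\int_0^T\pi_r\dd r]$. Wherever an optimal flow payment is interior, it satisfies
\[
\frac1{U'(\pi_t)}=\ell f(t)+\int_0^tf(t-s)\eta_s\dd W_s ,
\]
and the same formula at $t=T$ holds for an interior $\xi$. The inverse marginal utility is thus a Volterra process, whose kernel is the discount factor. For exponential $f$ this is the inverse Euler equation of Rogerson {\rm\cite{Rog}}. A discrete-time modification for present-biased agents was found by Balletta and Immordino {\rm\cite{BI}}.
\end{remark}

\subsection{Stability and finite dimensional approximation}

\begin{proposition}\label{prop:stability}
Let $(\beta',F',G')$ also satisfy the conditions of Assumption \ref{ass}$(ii)$, and define $u'$ and $\cK'$ accordingly. Set $\eps\coloneqq\|\beta-\beta'\|_\infty+\|F-F'\|_\infty+\|G-G'\|_\infty$. Then $|u-u'|\le C\eps\|\lambda\|$. For $t<T$, the Hausdorff distance between $\cK(t,x)$ and $\cK'(t,x)$ is at most $C\eps$.
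\end{proposition}

\begin{proof}
Take $\kappa=\kappa_0+1$ and $\chi\coloneqq\ee^{\mu(T-t)}(1+\|\lambda\|^2)^{1/2}$, so that $\cL^{z,\pi,\eta}\chi\le(C-\mu)\chi$ for admissible $\eta$. A test function touching $u'$ has $|\partial_x\varphi|\le C_0\|\lambda\|$, so the two Hamiltonians differ on it by at most $(1+C_0)\eps\|\lambda\|$. For large $\mu$, $u'-\eps\chi$ is therefore a sub-solution of the equation for $u$. Hence $u'-u\le\eps\chi$, and we conclude by homogeneity, symmetry and convexity.
\end{proof}

Let $H_n$ be an $n$-dimensional subspace of $H$, and $\mathsf P_n$ the orthogonal projection on $\R\times H_n$. For the data $(\beta,\mathsf P_nF,\mathsf P_nG)$, the process $Y$ stays in $\R\times H_n$. Theorem \ref{thm:main} applies in this space, with $\mathsf P_nv_t$ in place of $v_t$. The corresponding function $u_n$ is then the unique solution of an equation in $d+n+1$ space variables, and
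\[
|u(t,x,\lambda)-u_n(t,x,\mathsf P_n\lambda)|\le C\|\lambda\|\big(\|F-\mathsf P_nF\|_\infty+\|G-\mathsf P_nG\|_\infty\big).
\]
For instance, suppose that the preferences are bounded in $W^{m+1,2}([0,T])$ as functions of $s$, and let $H_n$ consist of the polynomials of degree less than $n$. The error is then $O(n^{-m})$, by Jackson's inequality.

\section{Exponential utility of discounted income}\label{sec:cara}

We turn to the model of \cite[Section 4.3.3]{PT}, with a general discount factor. Here $d=1$, $\dd X_t=\alpha_t\dd t+\dd W_t$, the effort takes values in $[0,\bar a]$ with $\bar a>0$, and $\xi$ is real-valued. Let $\gamma>0$, and let $f\in C^1([-T,T])$ be positive with $f(0)=1$. The certainty equivalent of self $s$ is
\[
Y_t^s\coloneqq-\frac1\gamma\log\E\bigg[\exp\Big(-\gamma f(T-s)\xi+\frac\gamma2\int_t^Tf(r-s)\alpha_r^2\dd r\Big)\,\bigg|\,\cF_t^X\bigg].
\]
A pair $(\xi,\alpha)$, adapted to $X$, is admissible if $\xi$ is integrable, $Y_0^0\ge R$, the $Y^s$ are finite, and
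\begin{equation}\label{eq:cara}
\dd Y_t^s=\Big(\frac12f(t-s)\alpha_t^2+\frac\gamma2(Z_t^s)^2\Big)\dd t+Z_t^s\dd W_t,\qquad\alpha_t=\hat a(Z_t^t),
\end{equation}
where $s\longmapsto Z_t^s$ is continuous and $\hat a$ is the projection on $[0,\bar a]$. The principal's value $V^\rP$ is the supremum of $\E[X_T-kf(T)\xi]$ over admissible pairs, for a constant $k>0$. The usual risk-neutral criterion is $k=1/f(T)$, while \cite{PT} takes $k=1$ and $f(t)=\ee^{-\rho t}$. Define
\begin{align*}
V^{\mathrm{FB}}&\coloneqq x_0-kR+\int_0^T\max_{a\in[0,\bar a]}\Big\{a-\frac k2f(t)a^2\Big\}\dd t,\\
V^{\det}&\coloneqq x_0-kR+\int_0^T\max_{a\in[0,\bar a]}\Big\{a-\frac k2\Big(f(t)+\frac{\gamma f(T)^2}{f(T-t)^2}\Big)a^2\Big\}\dd t<V^{\mathrm{FB}}.
\end{align*}
The first-best value $V^{\mathrm{FB}}$ is what the principal would earn if she could dictate the effort. She would choose $a_t\coloneqq\bar a\wedge(kf(t))^{-1}$, which is bounded away from $0$.

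\begin{theorem}\label{thm:cara}
Assume that $f(t)>f(T)$ for all $t\in[0,T)$.

\medskip
$(i)$ $V^\rP=V^{\mathrm{FB}}$, and this value is approached by contracts taking only two values.

\medskip
$(ii)$ No admissible pair is optimal.

\medskip
$(iii)$ Pairs with deterministic $Z$ earn at most $V^{\det}$. They are therefore not even approximately optimal.
\end{theorem}

\begin{proof}
\emph{Step 1: upper bounds.} By Jensen's inequality, $R\le Y_0^0\le\E[f(T)\xi-\frac12\int_0^Tf(t)\alpha_t^2\dd t]$, so every admissible pair earns at most $V^{\mathrm{FB}}$. Equality requires $\alpha=a$ a.e.\ and a constant $\xi$. But then $Z=0$ and $\alpha=0$, a contradiction. So $(ii)$ follows from $(i)$.

If $Z$ is deterministic, so is $\alpha$. Since $Y_T^s=f(T-s)\xi$, \eqref{eq:cara} gives $f(T)Z_t^s=f(T-s)Z_t^0$ for a.e.\ $t$ and, by continuity, all $s$. Thus $|Z_t^0|\ge\alpha_tf(T)/f(T-t)$. Taking expectations in \eqref{eq:cara} for $s=0$ yields $(iii)$.

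\medskip
\emph{Step 2: the contracts.} Fix $T'\in(0,T)$ and an integer $n\ge1$. Set
\[
S_t\coloneqq\int_0^ta_r\dd X_r,\qquad\eps_n\coloneqq\frac{\ee^{-\gamma f(T)n}}{n},\qquad\psi(\sigma)\coloneqq\frac{\eps_n\ee^{-\gamma\sigma}}{1+\eps_n\ee^{-\gamma\sigma}} .
\]
Let $\mathcal N$ be the standard normal distribution function. For a constant $c_n$ to be chosen, take
\[
\xi\coloneqq c_n-n\mathbf 1_E,\qquad E\coloneqq\Big\{X_T-X_{T'}>\sqrt{T-T'}\,\mathcal N^{-1}\big(1-\psi(S_{T'})\big)\Big\}.
\]
On $[T',T]$ take $\alpha=0$. The conditional probability of the fine then increases with $X_t$, so $Z_t^s\le0$ and \eqref{eq:cara} holds on this interval. At time $T'$ that probability is $\psi(S_{T'})$. Therefore $Y_{T'}^s=f(T-s)c_n+\phi^s(S_{T'})$, where
\[
\phi^s(\sigma)\coloneqq-\frac1\gamma\log\frac{1+\theta_n^s\ee^{-\gamma\sigma}}{1+\eps_n\ee^{-\gamma\sigma}},\qquad\theta_n^s\coloneqq\frac{\ee^{\gamma(f(T-s)-f(T))n}}{n}\ge\eps_n .
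\]
We have $0\le\partial_\sigma\phi^s\le1$. Moreover $\theta_n^0=1/n$, whereas $\theta_n^s\to\infty$ for $s>0$. Hence
\begin{equation}\label{eq:split}
1\le\ee^{-\gamma\phi^0(\sigma)}\le1+\frac{\ee^{-\gamma\sigma}}n,\qquad\lim_{n\to\infty}\partial_\sigma\phi^s(\sigma)=1\ \text{ for }s>0 .
\end{equation}

\emph{Step 3: an equilibrium on $[0,T']$.} From now on, $C$ does not depend on $n$ or $s$. Let $P_{t,r}$ be convolution with the centred Gaussian law of variance $\int_t^ra_\tau^2\dd\tau$, which is comparable to $r-t$. Given a bounded continuous function $q^s(t,\sigma)$ of $(s,t,\sigma)$, define
\[
\alpha(t,\sigma)\coloneqq\hat a\big(a_tq^t(t,\sigma)\big),\qquad h^s(t,\cdot)\coloneqq\alpha a_tq^s-\frac12f(t-s)\alpha^2-\frac\gamma2(a_tq^s)^2 .
\]
Consider the equation
\begin{equation}\label{eq:qcara}
q^s(t,\cdot)=P_{t,T'}\partial_\sigma\phi^s+\int_t^{T'}\partial_\sigma P_{t,r}h^s(r,\cdot)\dd r .
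\end{equation}
The map $q\longmapsto h$ is locally Lipschitz in the supremum norm. By contraction, \eqref{eq:qcara} has a solution near $T'$, which extends backwards as long as it stays bounded. On its interval of existence, set $y^s(t,\cdot)\coloneqq P_{t,T'}\phi^s+\int_t^{T'}P_{t,r}h^s(r,\cdot)\dd r$. As in Lemma \ref{lem:markov}, $\dd y^s(t,S_t)=-h^s\dd t+a_tq^s\dd X_t$ under the Wiener measure. After the Girsanov transformation with drift $\alpha(t,S_t)$, the processes $Y_t^s=f(T-s)c_n+y^s(t,S_t)$ and $Z_t^s=a_tq^s(t,S_t)$ satisfy \eqref{eq:cara}.

We now bound $q$. Put $m\coloneqq\ee^{-\gamma y^s}$ and $\omega\coloneqq\ee^{-\gamma\phi^s}$, so that $|\omega'|\le\gamma\omega$ and $\omega(\sigma')\le\ee^{\gamma|\sigma-\sigma'|}\omega(\sigma)$. Apply It\^o's formula to the exponential of $-\gamma y^s(r,S_r)$, with $S$ started at $(t,\sigma)$. Taking expectations under the transformed measure, and then under the Wiener measure, gives
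\begin{gather}
m(t,\sigma)=\E\bigg[\omega(S_{T'})\exp\Big(\frac\gamma2\int_t^{T'}f(r-s)\alpha(r,S_r)^2\dd r\Big)\bigg],\label{eq:FK}\\
m(t,\cdot)=P_{t,T'}\omega+\int_t^{T'}P_{t,r}\Big[\frac\gamma2f(r-s)\alpha^2m+a_r\alpha\,\partial_\sigma m\Big](r,\cdot)\dd r.\label{eq:mild}
\end{gather}
Since $\alpha$ is bounded, \eqref{eq:FK} yields $C^{-1}\omega\le m\le C\omega$. Differentiating \eqref{eq:mild}, we see that the finite quantity $\nu(t)\coloneqq\sup_\sigma|\partial_\sigma m(t,\sigma)|/\omega(\sigma)$ satisfies $\nu(t)\le C+C\int_t^{T'}(r-t)^{-1/2}\nu(r)\dd r$. Hence $\nu\le C$, and $|q^s|=|\partial_\sigma m|/(\gamma m)\le C$. The solution therefore exists on $[0,T']$, with a bound independent of $n$. By \eqref{eq:FK}, $Y^s$ is indeed the certainty equivalent of self $s$. The equilibrium does not depend on $c_n$, which we choose so that $Y_0^0=R$.

\medskip
\emph{Step 4: passage to the limit.} When $q\equiv1$, the function $h$ does not depend on $\sigma$. So $q\equiv1$ solves \eqref{eq:qcara} with $\partial_\sigma\phi^s$ replaced by $1$. Let
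\[
\delta\coloneqq\sup_{s\in(0,T],\,t\in[0,T'],\,\sigma\in\R}\ \ee^{-\mu(T'-t)}\limsup_{n\to\infty}|q^s(t,\sigma)-1|<\infty .
\]
Subtract the two equations. The terminal term tends to $0$ by \eqref{eq:split}. At time $r>0$, the two functions $h^s$ differ by at most $C(|q^s-1|+|q^r-1|)$. Fatou's lemma gives $\delta\le C\mu^{-1/2}\delta$, so $\delta=0$ for large $\mu$.

Consequently $\alpha(t,\sigma)\to a_t$ for all $t\in(0,T']$ and all $\sigma$. The Girsanov densities are bounded in $L^2$, so $\E\int_0^{T'}|\alpha_t-a_t|\dd t\to0$. By \eqref{eq:FK} with $s=t=0$, and by \eqref{eq:split}, we get $f(T)c_n\to R+\frac12\int_0^{T'}f(t)a_t^2\dd t$. Since $\xi\le c_n$,
\[
V^\rP\ge x_0-kR+\int_0^{T'}\Big(a_t-\frac k2f(t)a_t^2\Big)\dd t .
\]
Letting $T'\uparrow T$ proves $(i)$.
\end{proof}

\begin{remark}
Take $f(t)=\ee^{-\rho t}$ with $\rho>0$, $k=1$ and $\bar a\ge1$.

\medskip
$(i)$ As $\rho\downarrow0$, the value tends to $x_0-R+T/2$. At $\rho=0$ it is the Holmstr\"om--Milgrom value $x_0-R+T/(2+2\gamma)$. The value is thus discontinuous at time-consistency, in contrast with Proposition \ref{prop:stability}.

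\medskip
$(ii)$ By H\"older's inequality, $Y_t^s$ is a concave function of $\ee^{\rho s}$. Reachable curves are therefore locally Lipschitz on $(0,T)$, and such curves form a set with empty interior in $H$. The hypothesis of the conditional argument in {\rm\cite[Section 4.3.3]{PT}} is never satisfied.
\end{remark}

\section{Relation to the literature}\label{sec:lit}

\subsection{Promised utilities and stochastic targets}

Problems with several promised utilities are usually treated as stochastic target problems, in the sense of Soner and Touzi \cite{ST}. One first finds the reachable set, and then solves a state-constrained equation on it. Besides \cite{PT}, this route is taken by Hern\'andez, Hern\'andez Santib\'a\~nez, Hubert, and Possama\"i \cite{HHHP} for Stackelberg games, and by Alvarez, Ekren, and Huang \cite{AEH} for adverse selection with two types. In those two works the reachable set is a band between two graphs. \.I\c{s}eri and Zhang \cite{IZ} obtain a set-valued equation for multivariate control problems, and observe that their set values are convex. Their well-posedness theorem concerns classical solutions, and requires a finite dimensional set with a smooth boundary of codimension one. By Corollary \ref{cor:value}$(ii)$, the reachable set for a sophisticated agent has no interior, so these methods do not apply to it.

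\subsection{Multipliers as state variables}

The use of accumulated multipliers as a state variable is due to Marcet and Marimon \cite{MM}, in discrete time; see also Pavoni, Sleet, and Messner \cite{PSM}. In continuous time, Miao and Zhang \cite{MZ} use duality for limited commitment, and Possama\"i and Touzi \cite{PTo} use the concave conjugate of the one-dimensional equation of \cite{San08}. The last term of \eqref{eq:intro} is a relative of the curvature term in Sannikov's equation \cite{San07} for the equilibrium payoffs of two-player games, and $\Lambda$ plays the role of the moving scalarisation of \cite{IZ}. What we add is the bound on the multiplier, the absence of a duality gap in a non-concave problem with a continuum of selves, and the well-posedness of the resulting equation.

\medskip
Approaching the first best through rare and large penalties is an idea of Mirrlees \cite{Mir}. It fails in \cite{HM}, because the agent observes the output and relaxes when the penalty becomes remote. In Theorem \ref{thm:cara}, a remote fine still dominates the criterion of the later selves, since they are more averse to risk on $\xi$ than the initial self.

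\subsection{Scope of the assumptions}

Theorem \ref{thm:main} allows path-dependent and randomised contracts, flow payments, and coefficients depending on the output. It requires additive noise, separable bounded preferences and a Lipschitz best response. Unbounded lump sums are reached only as a limit, in Remark \ref{rem:unbounded}. The path-dependent coefficients and the general recursive preferences of \cite{HP24} are not covered. Finally, we do not claim that the supremum in \eqref{eq:principal} is attained, which is why Theorem \ref{thm:payments} is stated for $\eps$-optimal plans.

\appendix

\section{A comparison principle}\label{app}

We follow the finite dimensional reduction of Lions \cite{Lions}. Two features call for a proof: $z$ is unbounded, and $v$ is only H\"older-continuous. We use two known results.

The first is Stegall's principle \cite{Ste}. Let $\Phi$ be upper semi-continuous on a closed convex subset of a Hilbert space, with $\Phi(p)\le c_1-c_2|p|^2$ and $c_2>0$. Then some arbitrarily small linear perturbation of $\Phi$ has a \emph{strong} maximum, that is, a maximum point to which all maximising sequences converge.

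The second is \cite[Theorem 3.2]{CIL}. Let $W_1$ and $-W_2$ be upper semi-continuous on a locally compact subset of a Euclidean space, and let $W_1(p)-W_2(p')-\frac12|p-p'|^2$ be maximal at $(\hat p,\hat p')$. Then there are symmetric forms $B_1$, $B_2$ such that $(\hat p-\hat p',B_1)$ is in the closed super-jet of $W_1$ at $\hat p$, $(\hat p-\hat p',B_2)$ is in the closed sub-jet of $W_2$ at $\hat p'$, and
\begin{equation}\label{eq:ishii}
B_1[\sigma,\sigma]-B_2[\sigma',\sigma']\le3|\sigma-\sigma'|^2,\quad\text{for all }\sigma,\sigma' .
\end{equation}

\begin{proposition}\label{prop:comparison}
Let $0<\kappa<\kappa'$. If $w_1$ is a sub-solution of \eqref{eq:dpe} with parameter $\kappa'$, and $w_2$ is a super-solution with parameter $\kappa$, then $w_1\le w_2$.
\end{proposition}

\begin{proof}
\emph{Step 1: doubling.} Suppose not. Let $\chi\coloneqq\ee^{\mu(T-t)}(1+|x|^2+\|\lambda\|^2)$, with $\mu$ so large that $\cL^{z,\pi,\eta}\chi\le-1$ whenever $|\eta|\le\kappa'(1+\|\lambda\|)$. Replace $w_1$ by $w_1-2\delta\chi$ and $w_2$ by $w_2+2\delta\chi$, with $\delta>0$ so small that $\sup(w_1-w_2)$ remains positive. Now $w_1$ and $-w_2$ tend to $-\infty$ quadratically. Their test functions satisfy $\cH_{\kappa'}\varphi\ge2\delta$ and $\cH_\kappa\varphi\le-2\delta$, respectively.

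For $\eps\in(0,1)$, define
\[
|p|_\eps^2\coloneqq\frac{t^2}{\eps^2}+\frac{|x|^2+\|\lambda\|^2}\eps,\qquad\Phi_\eps(p,p')\coloneqq w_1(p)-w_2(p')-\frac12|p-p'|_\eps^2,\qquad m_\eps\coloneqq\sup\Phi_\eps ,
\]
and let $(\cdot,\cdot)_\eps$ be the scalar product of $|\cdot|_\eps$. As $\eps\downarrow0$, $m_\eps$ decreases to a positive limit. After a linear perturbation of norm at most $\eps$, $\Phi_\eps$ has a strong maximum $(\hat p,\hat p')$. These points are bounded uniformly in $\eps$, so $\Phi_\eps(\hat p,\hat p')\ge m_\eps-O(\eps)$. It follows that $\frac14|\hat p-\hat p'|_\eps^2\le m_{2\eps}-m_\eps+O(\eps)\to0$, that is,
\begin{equation}\label{eq:close}
|\hat t-\hat t'|+|\hat x-\hat x'|^2+\|\hat\lambda-\hat\lambda'\|^2=o(\eps).
\end{equation}
The function $g$ is uniformly continuous on bounded sets, so the terminal conditions force $\hat t,\hat t'<T$ for small $\eps$. We absorb the linear perturbation in $w_1$ and $w_2$. For small $\eps$, the viscosity inequalities remain true with $\delta$ in place of $2\delta$.

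\medskip
\emph{Step 2: reduction to finite dimension.} Fix such an $\eps$. Let $\mathsf P$ be the orthogonal projection on $\R\times\R^d\times\mathrm{span}\{v_{\hat t},v_{\hat t'}\}$, and $\mathsf Q\coloneqq\mathrm{Id}-\mathsf P$. Set
\[
\tilde w_1(p)\coloneqq w_1(p)-(\mathsf Q(\hat p-\hat p'),p)_\eps-|\mathsf Q(p-\hat p)|_\eps^2,\qquad
\tilde w_2(p)\coloneqq w_2(p)-(\mathsf Q(\hat p-\hat p'),p)_\eps+|\mathsf Q(p-\hat p')|_\eps^2 .
\]
Up to an additive constant, the function $\tilde w_1(p)-\tilde w_2(p')-\frac12|\mathsf P(p-p')|_\eps^2$ lies below the perturbed $\Phi_\eps$, with equality at $(\hat p,\hat p')$. So it also has a strong maximum there. On $\mathsf P\mathcal O$, let $W_1$ be the upper semi-continuous envelope of the supremum of $\tilde w_1$ over the fibres of $\mathsf P$. Let $W_2$ be the lower semi-continuous envelope of the infimum of $\tilde w_2$. Then $W_1(p)-W_2(p')-\frac12|p-p'|_\eps^2$ is maximal at $(\mathsf P\hat p,\mathsf P\hat p')$, with $W_1(\mathsf P\hat p)=\tilde w_1(\hat p)$ and $W_2(\mathsf P\hat p')=\tilde w_2(\hat p')$. We obtain forms $B_1$, $B_2$ satisfying \eqref{eq:ishii} for the norm $|\cdot|_\eps$.

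By definition of the closed jets, there are $p_n\to\mathsf P\hat p$ with $W_1(p_n)\to\tilde w_1(\hat p)$, and $C^2$ functions $\varphi_n$ such that $W_1-\varphi_n$ has a strict local maximum at $p_n$. The derivatives of $\varphi_n$ at $p_n$ converge to $(\mathsf P(\hat p-\hat p'),\cdot)_\eps$ and $B_1$. Apply Stegall's principle to $\tilde w_1-\varphi_n\circ\mathsf P$, on the preimage of a small closed ball around $p_n$. If the perturbations tend to $0$ fast enough, the maximum points $\tilde p_n$ are local maxima in $\mathcal O$, with $\mathsf P\tilde p_n-p_n\to0$ and $\tilde w_1(\tilde p_n)-W_1(p_n)\to0$. Then $(\tilde p_n,\hat p')$ is a maximising sequence, so $\tilde p_n\to\hat p$.

We write the sub-solution inequality at $\tilde p_n$ and pass to the limit, by continuity of the Hamiltonian. The terms involving $\mathsf Q$ disappear, because $\mathsf Q\sigma_i(\hat t,\eta)=0$ and $\cL$ contains no first derivative in $\lambda$. The same argument applies to $w_2$. With
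\begin{align*}
\Psi(p,B;z,\pi,\eta)&\coloneqq\frac{\hat t-\hat t'}{\eps^2}+\beta(t,x,z,\pi)\cdot\frac{\hat x-\hat x'}\eps+\frac12\sum_iB[\sigma_i(t,\eta),\sigma_i(t,\eta)]+\la\lambda,F(t,x,z,\pi)\ra-\eta\cdot z,
\end{align*}
we arrive at
\[
\sup_{z,\pi}\inf_{|\eta|\le\kappa'(1+\|\hat\lambda\|)}\Psi(\hat p,B_1;z,\pi,\eta)\ge\delta,\qquad\sup_{z,\pi}\inf_{|\eta|\le\kappa(1+\|\hat\lambda'\|)}\Psi(\hat p',B_2;z,\pi,\eta)\le-\delta .
\]

\emph{Step 3: contradiction.} Since $\kappa<\kappa'$, the second ball is contained in the first for small $\eps$. We may therefore compare the two expressions at the same $(z,\pi,\eta)$, with $\eta$ bounded uniformly in $\eps$. The unbounded term $\eta\cdot z$ cancels. By \eqref{eq:ishii} and \eqref{eq:v}, the difference of the second-order terms is at most $\frac32|\eta|^2|\hat t-\hat t'|/\eps$. With Assumption \ref{ass}, we obtain a constant $c$, independent of $\eps$, such that
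\[
2\delta\le c\bigg(\frac{|\hat t-\hat t'|+|\hat x-\hat x'|^2}\eps+|\hat t-\hat t'|^{1/2}+|\hat x-\hat x'|+\|\hat\lambda-\hat\lambda'\|\bigg).
\]
This contradicts \eqref{eq:close} for small $\eps$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AEH} G.~A. Alvarez, I.~Ekren, and L.~Huang. Principal-agent problems with adverse selection: a stochastic target problem formulation. arXiv:2605.01080, 2026.

\bibitem{BI} L.~Balletta and G.~Immordino. On repeated moral hazard with a present biased agent. CSEF Working Paper 341, 2013.

\bibitem{CIL} M.~G. Crandall, H.~Ishii, and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.}, 27, 1992.

\bibitem{CPT} J.~Cvitani\'c, D.~Possama\"i, and N.~Touzi. Dynamic programming approach to principal--agent problems. \emph{Finance Stoch.}, 22, 2018.

\bibitem{HHHP} C.~Hern\'andez, N.~Hern\'andez Santib\'a\~nez, E.~Hubert, and D.~Possama\"i. Closed-loop equilibria for Stackelberg games: a story about stochastic targets. Preprint, 2024.

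\bibitem{HP23} C.~Hern\'andez and D.~Possama\"i. Me, myself and I: a general theory of non-Markovian time-inconsistent stochastic control for sophisticated agents. \emph{Ann. Appl. Probab.}, 33, 2023.

\bibitem{HP24} C.~Hern\'andez and D.~Possama\"i. Time-inconsistent contract theory. \emph{Math. Finance}, 34, 2024.

\bibitem{HM} B.~Holmstr\"om and P.~Milgrom. Aggregation and linearity in the provision of intertemporal incentives. \emph{Econometrica}, 55, 1987.

\bibitem{IZ} M.~\.I\c{s}eri and J.~Zhang. Set-valued Hamilton--Jacobi--Bellman equations. arXiv:2311.05727, 2023.

\bibitem{Lions} P.-L. Lions. Viscosity solutions of fully nonlinear second-order equations and optimal stochastic control in infinite dimensions. III. \emph{J. Funct. Anal.}, 86, 1989.

\bibitem{MM} A.~Marcet and R.~Marimon. Recursive contracts. \emph{Econometrica}, 87, 2019.

\bibitem{MZ} J.~Miao and Y.~Zhang. A duality approach to continuous-time contracting problems with limited commitment. \emph{J. Econom. Theory}, 159, 2015.

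\bibitem{Mir} J.~A. Mirrlees. The theory of moral hazard and unobservable behaviour: part I. \emph{Rev. Econom. Stud.}, 66, 1999.

\bibitem{PSM} N.~Pavoni, C.~Sleet, and M.~Messner. The dual approach to recursive optimization: theory and examples. \emph{Econometrica}, 86, 2018.

\bibitem{PT} D.~Possama\"i and M.~Talbi. Optimal control of Volterra integral diffusions and application to contract theory. arXiv:2511.09701, 2025.

\bibitem{PTo} D.~Possama\"i and N.~Touzi. Is there a golden parachute in Sannikov's principal--agent problem? \emph{Math. Oper. Res.}, 50, 2025.

\bibitem{Rog} W.~P. Rogerson. Repeated moral hazard. \emph{Econometrica}, 53, 1985.

\bibitem{San07} Y.~Sannikov. Games with imperfectly observable actions in continuous time. \emph{Econometrica}, 75, 2007.

\bibitem{San08} Y.~Sannikov. A continuous-time version of the principal--agent problem. \emph{Rev. Econom. Stud.}, 75, 2008.

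\bibitem{Sion} M.~Sion. On general minimax theorems. \emph{Pacific J. Math.}, 8, 1958.

\bibitem{ST} H.~M. Soner and N.~Touzi. Dynamic programming for stochastic target problems and geometric flows. \emph{J. Eur. Math. Soc.}, 4, 2002.

\bibitem{Ste} C.~Stegall. Optimization of functions on certain subsets of Banach spaces. \emph{Math. Ann.}, 236, 1978.

\bibitem{Ver} A.~Yu. Veretennikov. On strong solutions and explicit formulas for solutions of stochastic integral equations. \emph{Math. USSR Sb.}, 39, 1981.

\end{thebibliography}

\end{document}
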